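\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\w}{\omega}
\newcommand{\wbar}{\bar{\w}}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ch}{{\C H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\spanof}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Complex reflection groups in large dimensions]{On complex hyperbolic reflection groups in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
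We prove that every isometry of the unimodular lattice of signature
$(n,1)$ over the Eisenstein integers becomes a product of complex
reflections once $O(\log\log n)$ positive coordinates are adjoined.  So
the infinite-dimensional Eisenstein--Picard modular group is generated
by complex reflections.  Also, for every $n$ there is a discrete group,
generated by finitely many complex reflections of $\ch^n$, that contains
a group acting with finite covolume on a subspace of codimension
$O(\log\log n)$.  Over $\Z$, no number of extra coordinates is enough.
\end{abstract}

\maketitle

Allcock \cite{ch13} found a group generated by complex reflections that
acts on complex hyperbolic 13-space with finite covolume.  Basak
\cite{basak} showed that the whole isometry group of the underlying
Eisenstein lattice is generated by 16 reflections, forming the $Y_{555}$
diagram, and Allcock \cite{y555} gave a conceptual proof of this.  These
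results rest on the Leech lattice, and 13 is recorded in \cite{ab} as
the largest dimension in which a complex reflection group of finite
covolume was known.  One would like to know how much of an arithmetic
group its reflections generate when the dimension is large.

Real hyperbolic geometry suggests a discouraging answer.  By theorems of
Vinberg and Prokhorov \cite{vinberg-survey,prokhorov}, real reflection
groups of finite covolume exist only in bounded dimension.  The
reflections of $\Z^{n,1}$ generate a subgroup of infinite index as soon
as $n\geq20$ \cite{vinberg}.  Furthermore, an isometry of $\Z^{n,1}$ that
is not a product of reflections does not become one in any $\Z^{n+j,1}$
(see the remarks at the end of the paper).  We will show that complex
reflections behave in the opposite way, in every dimension.

Here is the notation needed to state this.  Let $\E=\Z[\w]$ be the ring
of Eisenstein integers, and for $d\geq1$ let $M_{n,d}$ be $\E^{n+1}$ with
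the Hermitian form
$$
-d|x_0|^2+|x_1|^2+\dots+|x_n|^2 .
$$
The main case is the unimodular lattice $I_{n,1}=M_{n,1}$, whose isometry
group ${\rm U}(n,1;\E)$ is the Eisenstein--Picard modular group.  For
$n=13$ it is commensurable with the $Y_{555}$ group.  A root means a
lattice vector $r$ of norm 1 or 2, called short or long accordingly.  The
reflections in $r$ are the maps
\begin{equation}
\label{eq-reflection}
x\mapsto x+(\zeta-1)\frac{\ip{x}{r}}{|r|^2}\,r ,
\end{equation}
where $\zeta\neq1$ is a sixth root of unity if $r$ is short, and
$\zeta=-1$ if $r$ is long.  They preserve the lattice.  We regard an
isometry of $M_{n,d}$ as an isometry of $M_{n+j,d}$ fixing the $j$ new
basis vectors.

\begin{theorem}
\label{thm-main}
There is an absolute constant $C_0$ with the following property.  If
$n\geq3$ and $j\geq C_0\log\log n$, then every isometry of $I_{n,1}$ is a
product of reflections in roots of $I_{n+j,1}$.

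More generally, if $n\geq3$, $d\geq1$ and
$j\geq C_0\log\log(nd^{1/n})$, then every isometry of $M_{n,d}$ acting
trivially on its discriminant group is a product of reflections in roots
of $M_{n+j,d}$.
\end{theorem}

The condition on the discriminant group is necessary, because the
reflections \eqref{eq-reflection} satisfy it.  The theorem shows that
${\rm U}(\infty,1;\E)=\bigcup_n{\rm U}(n,1;\E)$ is generated by complex
reflections.  Since arithmetic groups are finitely generated, it also
shows that finitely many reflections of $I_{n,1}$ generate a group
containing $\aut I_{k,1}$, where $k=n-O(\log\log n)$.  This is the
discrete group mentioned in the abstract.  Finally, any Eisenstein
lattice of signature $(n,1)$ embeds in $I_{n+1,1}\otimes\Q$, so a
finite-index subgroup of its isometry group lies in a discrete reflection
group of dimension $n+O(\log\log n)$.  We do not decide whether one may
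take $j=0$, so the existence of complex reflection groups of finite
covolume in all dimensions remains open.

There are well-known theorems on generation by reflections in all
dimensions, such as Kneser's \cite{kneser} for quadratic forms, but they
need two negative directions.  With only one, the method of
\cite{duke,ch13} is to reduce null vectors using a lattice of small
covering radius, and suitable lattices exist only in small dimensions.
We use that method once, for $M_{3,2}$.  After that we use algebraic
geometry to show that the group of $M_{n,d}$ is normally generated by
reflections and the groups of certain sublattices $M_{n-1,a}$, where $a$
is much less than $d$ if $d$ is large.  Adjoining a coordinate restores
the lost dimension without changing the determinant, so the process can
be repeated.

Section~\ref{sec-lattices} contains the facts about lattices that we
need.  In section~\ref{sec-lefschetz} we derive a criterion for
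generation from Nori's weak Lefschetz theorem, and use Siegel's mass
formula to compute the numbers appearing in it.  In
section~\ref{sec-small} we show that some finite $j$ works for $M_{4,d}$,
$d\geq3$.  Section~\ref{sec-generation} reduces all dimensions to this
case and completes the proof.  No computer calculation is involved.

\section{Eisenstein lattices}
\label{sec-lattices}

We write $\theta=\w-\wbar=\sqrt{-3}$ and $\tr z=z+\bar z$.  By a lattice
we mean a free $\E$-module of finite rank with an $\E$-valued Hermitian
form $\ip{x}{y}$, linear in $x$.  The norm of $x$ is $|x|^2=\ip{x}{x}$,
and $\spanof{x,y,\dots}$ denotes a span.  Lorentzian means of signature
$(n,1)$ with $n\geq1$.  A sublattice is primitive if it is a direct
summand as a module, and a nonzero vector is primitive if its span is.
We write $(d)$ for the lattice spanned by one vector of norm $d$, $I_n$
for $(1)^n$, and $U$ for the lattice with a basis of null vectors
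$\rho,\sigma$ satisfying $\ip{\rho}{\sigma}=1$.  Every unimodular
Lorentzian lattice is isometric to some $I_{n,1}$ \cite{duke}; for
example $I_n\oplus U\cong I_{n+1,1}$.

Suppose $M$ is nondegenerate, with dual $M'$.  We write $\G(M)$ for the
group of isometries acting trivially on the discriminant group $M'/M$,
and $R(M)$ for the normal subgroup generated by the reflections in the
roots of $M$.  The quantity we must estimate is
$$
j(M)=\min\{\,j:\G(M)\subseteq R(M\oplus I_j)\,\},
$$
taken to be $\infty$ if there is no such $j$.  Since
$\G(M)\subseteq\G(M\oplus I_1)$, we have
\begin{equation}
\label{eq-shift}
j(M_{n,d})\leq1+j(M_{n+1,d}).
\end{equation}

If $K$ is a primitive nondegenerate sublattice of a unimodular lattice
$L$, then orthogonal projection identifies $L/K$ with $(K^\perp)'$.  It
follows that $\G(K^\perp)$ is the pointwise stabilizer of $K$ in
$\aut L$.  We will use both facts without comment.

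The next lemma is a Hermitian version of the embedding theorems familiar
from Nikulin's work \cite{nikulin}.  For a prime number $p$, a subscript
$p$ indicates tensoring with $\Z_p$.  Let $\ell_p(K)$ be the nullity of
the inner product matrix of $K$, modulo a prime of $\E$ dividing $p$.
Then $K_p$ is the orthogonal sum of a unimodular lattice and a lattice of
rank $\ell_p(K)$.

\begin{lemma}
\label{lem-embeddings}
Let $L$ be a unimodular Lorentzian lattice and $K$ a lattice with
$c:=\dim L-\dim K\geq2$.

{\rm(i)} Suppose $K$ has a positive-definite sublattice of corank at
most~$1$, that $\ell_p(K)\leq c$ for all $p$, and that $\ell_3(K)<c$.
Then $K$ has a primitive embedding into $L$.

{\rm(ii)} Suppose $K$ is positive-definite and $\ell_p(K)<c$ for all $p$.
Then any two primitive embeddings $K\to L$ differ by an element of
$\aut L$.
\end{lemma}

\begin{proof}
(i) A lattice of rank $\ell$ with inner product matrix $G$ embeds
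primitively in the unimodular lattice
$\bigl(\begin{smallmatrix}G&1\\1&0\end{smallmatrix}\bigr)$ of rank
$2\ell$.  So $K_p$ embeds primitively in a unimodular lattice of rank
$\dim K+\ell_p(K)$.  Unimodular lattices over $\E_p$ are classified by
their rank if $p\neq3$, and by their rank and determinant modulo norms if
$p=3$ \cite{jacobowitz}.  So by adding a suitable summand we get a
primitive embedding $K_p\to L_p$.  By the classification of Hermitian
forms over $\Q(\w)$ we may suppose $K\subseteq L\otimes\Q$.  (If $K$ is
degenerate, first enlarge it to a Lorentzian space of one more
dimension.)  For almost all $p$, $K_p$ is then a primitive sublattice of
$L_p$.  For each other $p$, Witt's theorem gives a copy of $L_p$ in
$L\otimes\Q_p$ containing $K_p$ primitively.  These local lattices define
a unimodular Lorentzian lattice containing $K$ primitively, and it is
isometric to $L$.

(ii) Regard one embedding as an inclusion, and call the other $f$.  By
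Witt's theorem $f$ extends to some $g\in\SU(L\otimes\Q)$.  Witt's theorem
also holds over $\E_p$: every isometry between primitive sublattices of a
unimodular lattice extends to the whole lattice.  (This is proven in
\cite{first} for quadratic spaces over semiperfect rings with involution.
Over $\E_p$ these are the same as Hermitian spaces, because $\tr\w=-1$.)
So $f$ extends to some $g_p\in\aut L_p$, and for almost all $p$ we may
take $g_p=g$.  Since $\ell_p(K^\perp)=\ell_p(K)<c$, there is a vector of
unit norm in $K^\perp_p$.  Multiplying it by a suitable scalar and fixing
its complement, we can arrange that $\det g_p=1$.  Strong approximation
\cite[thm.~7.12]{pr} applies to $\SU(K^\perp\otimes\Q)$, because
$K^\perp$ is Lorentzian.  It provides an element $h$ of this group with
$hL_p=g^{-1}g_pL_p$ for all $p$.  Then $gh$ preserves $L$ and extends
$f$.
\end{proof}

Suppose $w\in I_{n+1,1}$.  We say that a null vector $\rho$ of this
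lattice is \emph{adapted} to $w$ if $\ip{w}{\rho}=1$ and
$\rho^\perp/\spanof{\rho}\cong I_n$.  In this case $\spanof{w,\rho}$ is
unimodular and its orthogonal complement is a copy of $I_n$.

\begin{lemma}
\label{lem-adapted}
If $n\geq1$ and $w\in I_{n+1,1}$ is primitive of norm $d>0$, then some
null vector is adapted to $w$, and $w^\perp\cong M_{n,d}$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-embeddings}(ii) it is enough to treat one such $w$.
Take $w=\sigma-d\w\rho$ in $I_n\oplus U$.  Then $\rho$ is adapted to $w$,
and $w^\perp$ is spanned by $I_n$ and the vector $w-d\rho$, whose norm is
$-d$.
\end{proof}

Taking $w$ to be a root of $I_n$ instead, we see that
\begin{equation}
\label{eq-small-d}
M_{n,1}\cong I_{n-1}\oplus U,\qquad
M_{n,2}\cong I_{n-2}\oplus(2)\oplus U\qquad(n\geq2).
\end{equation}
The following lemma and its proof are adapted from Allcock's treatment of
the stabilizer of a null vector \cite{duke,y555}.

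\begin{lemma}
\label{lem-cusp}
Suppose $M=\Lambda\oplus U$, where $\Lambda$ is positive-definite and has
a short root.  Then $R(M)$ contains every isometry that preserves
$\spanof{\rho}$ and acts trivially on $\rho^\perp/\spanof{\rho}$.
\end{lemma}

\begin{proof}
The isometries of this kind that fix $\rho$ are the translations
$$
T_{\lambda,\nu}:\quad\rho\mapsto\rho,\quad
\sigma\mapsto\sigma+\lambda+\nu\rho,\quad
x\mapsto x-\ip{x}{\lambda}\rho\quad(x\in\Lambda),
$$
where $\lambda\in\Lambda$, $\nu\in\E$ and $\tr\nu=-|\lambda|^2$.  The
reflection with $\zeta=-\wbar$ in the short root $\sigma-\wbar\rho$ sends
$\rho$ to $\w\sigma$, and the reflection in the long root $\rho+\sigma$
sends $\sigma$ to $-\rho$.  So their product $\psi$ fixes $\Lambda$
pointwise and multiplies $\rho$ by $-\w$, which generates the units of
$\E$.  It remains to show that $R(M)$ contains the translations.  Being
normal, it contains $\psi T_{\lambda,\nu}\psi^{-1}T_{\lambda,\nu}^{-1}$,
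which has the form $T_{\w\lambda,*}$.  So it contains some
$T_{\lambda,*}$ for every $\lambda$.  If $e\in\Lambda$ is a short root
then the commutator of $T_{e,*}$ and $T_{\w e,*}$ is $T_{0,\pm\theta}$,
which generates the group of translations with $\lambda=0$.
\end{proof}

\section{Hyperplanes; Degrees; A Lefschetz lemma}
\label{sec-lefschetz}

The ball $B\cong\ch^k$ of a lattice $M$ of signature $(k,1)$ is the set
of negative lines in $M\otimes\C$.  A hyperplane will always mean the set
$x^\perp\subseteq B$ of lines orthogonal to some $x\in M\otimes\Q$ of
positive norm.  It is the ball of the sublattice orthogonal to $x$.  Two
distinct hyperplanes meet just when their defining vectors span a
positive-definite space.

Let $\LL$ be the tautological line bundle on $B$.  Its Chern form, in the
usual coordinates on the unit ball, is
$\Omega=-\frac{i}{2\pi}\partial\bar\partial\log(1-|z|^2)$.  The normal
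bundle of a hyperplane is $\LL^{-1}$.  Suppose $Z$ is a sum of
hyperplanes that is invariant under a torsion-free subgroup $\Delta$ of
finite index in $\aut M$, and consists of finitely many orbits.  We
define
$$
\deg Z=\int_{Z/\Delta}\Omega^{k-1}\Big/\int_{B/\Delta}\Omega^k ,
$$
which does not depend on $\Delta$.  We set $\kappa=2\pi/\sqrt3$.

\begin{lemma}
\label{lem-degree}
Let $M=M_{k,a}$ with $k\geq3$.  Suppose $\mu\in M'$, $s>0$ and
$s\equiv|\mu|^2$ modulo $\Z$.  Let $Z$ be the sum of $x^\perp$ over all
$x\in\mu+M$ of norm $s$, and $Z^*$ the sum over those $x$ that are
primitive in $M'$.  Then
$$
\deg Z^*\geq0.515\,\frac{\kappa^{k+1}s^k}{k!\,a}.
$$
If $k\geq4$ then also $\deg Z\leq1.1\deg Z^*$.
\end{lemma}

\begin{proof}
Give $\mu+M_p$ its Haar measure of mass 1, and push this forward by
$x\mapsto|x|^2$.  Let $\delta_p$ be the density of the result at $s$.
Define $\delta_p^*$ in the same way, using only the vectors that are
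primitive in $M'_p$.  We claim that
\begin{equation}
\label{eq-siegel}
\deg Z=\frac{\kappa^{k+1}s^k}{k!\,a}\prod_p\delta_p,\qquad
\deg Z^*=\frac{\kappa^{k+1}s^k}{k!\,a}\prod_p\delta_p^* .
\end{equation}

The quadric $|x|^2=s$ is homogeneous under $\SU(M\otimes\Q)$.  This group
and the stabilizer of a point are simply connected and semisimple, and
their groups of real points are noncompact.  In this situation Siegel's
mass formula \cite{weil,br} says the following.  If $F\geq0$ is a
measurable function on the real quadric, then the mean over
$g\in\SU(k,1)/\Delta$ of $\sum_xF(gx)$ is
$$
\prod_p\delta_p\cdot\int F\,\frac{dx}{d|x|^2}.
$$
Here $x$ runs over the vectors defining $Z$, $\Delta$ is an arithmetic
group preserving them, and $dx$ is scaled so that $M$ has covolume~1.
The same holds for $Z^*$ and the $\delta_p^*$, since primitivity is a
congruence condition on vectors of a given norm.

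The mean of the currents $gZ$ is invariant, so it is a multiple of
$\Omega$, and wedging with $\Omega^{k-1}$ shows that the multiple is
$\deg Z$.  We evaluate it on the disk of radius $\epsilon$ about $0$ in
the first coordinate axis.  The integral of $\Omega$ over this disk is
asymptotic to $\epsilon^2$.  In orthonormal coordinates, $x^\perp$ meets
the disk when $|x_0|<\epsilon|x_1|$.  If we use ordinary Lebesgue measure
for $dx$, then the measure of the set of such $x$ is asymptotic to
$$
\pi\epsilon^2\cdot\frac sk\cdot\frac{\pi^ks^{k-1}}{(k-1)!}.
$$
Dividing by the covolume $a(\sqrt3/2)^{k+1}$ of $M$ gives
\eqref{eq-siegel}.

To estimate the densities, let $\delta_p^*(r,t)$ be the density of
primitive vectors of norm $t\in\Z_p$ in $(I_r)_p$.  The norm has nonzero
derivative modulo $p$ at every primitive vector, so this density is found
by counting modulo $p$.  If $p\neq3$, let $\chi(p)=\pm1$ be congruent to
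$p$ modulo~3.  Then $\delta_p^*(r,t)$ is $1-\chi(p)^rp^{-r}$ when
$p\nmid t$, and is this number times $1-\chi(p)^{r-1}p^{1-r}$ when
$p\mid t$.  For $p=3$ and $t\equiv0,1,2$, the values are
$\frac89,\frac23,\frac43$ if $r=3$ and
$\frac{32}{27},\frac89,\frac89$ if $r=4$.

Fix all the coordinates of $x$ except $x_1,x_2,x_3$.  The equation
$|x|^2=s$ then prescribes a value in $\Z_p$ for the norm of
$(x_1,x_2,x_3)$, and $x$ is primitive if this vector is.  So
$\delta_p^*\geq\min_t\delta_p^*(3,t)$, and
\begin{equation}
\label{eq-product}
\prod_p\delta_p^*\geq
\frac23\prod_{p\neq3}\Bigl(1-\frac{\chi(p)}{p^3}\Bigr)\Bigl(1-\frac1{p^2}\Bigr)
=\frac{3}{4\,\zeta(2)L(3,\chi)}>0.515,
\end{equation}
since $L(3,\chi)=4\pi^3/81\sqrt3$.

If $k\geq4$ then we do the same with four coordinates.  The vectors of
$(I_4)_p$ whose coordinates generate a given ideal of norm $q$ have
density at most $q^{-3}\max_t\delta_p^*(4,t)$.  The maximum of
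$\delta^*_p(4,t)$ is at most $\frac43$ times its minimum.  So if $z_p$ is
the Euler factor at $p$ of $\zeta(3)L(3,\chi)$, which is the sum of
$q^{-3}$ over the ideals of finite index in $\E_p$, then
$$
\delta_p/\delta_p^*\leq1+\tfrac43(z_p-1)\leq z_p^{4/3}.
$$
Finally, $\bigl(\zeta(3)L(3,\chi)\bigr)^{4/3}<1.063^{4/3}<1.1$.
\end{proof}

If $H$ is a hyperplane and $\HH$ is a set of hyperplanes, then
$\deg_H\HH$ means the degree of $\sum H\cap H'$ as a divisor in the ball
$H$.  The sum is over the members $H'\neq H$ of $\HH$.  We will show that
a normal subgroup is the whole group by coloring hyperplanes with its
cosets, and then applying the next lemma.

\begin{lemma}
\label{lem-lefschetz}
Let $M$ have signature $(m,1)$ with $m\geq4$, and let $N$ be a normal
subgroup of $\G=\G(M)$.  Let $\HH$ be a nonempty union of finitely many
$\G$-orbits of hyperplanes, whose stabilizers all lie in $N$.  Suppose
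given a $\G$-equivariant map $\HH\to\G/N$, whose values we call colors,
and write $\HH_q$ for the set of hyperplanes of color $q$.  If
$$
\deg_H\HH_q>1+\deg_H(\HH-\HH_q)
$$
for all $q$ and all $H\in\HH_q$, then $N=\G$.
\end{lemma}

\begin{proof}
We use the following case of Nori's weak Lefschetz theorem \cite{nori}.
Suppose a connected covering space of a smooth projective surface
contains a compact effective divisor $D\neq0$, with $D\cdot C>0$ for
every component $C$ of $D$.  Then the covering is finite.

Choose a neat normal subgroup $\Delta$ of finite index in $\G$, and let
$X=B/\Delta$.  Some power $\LL^r$ embeds $X$ in projective space, with
closure got by adding finitely many points \cite{bb}.  Let $S$ be the
intersection of this closure with a general linear subspace of
codimension $m-2$.  It is a smooth projective surface lying in $X$, and
$\pi_1(S)\to\Delta$ is onto by the Lefschetz theorem for quasi-projective
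varieties \cite[part~II]{gm}.  So the preimage $\tilde S$ of $S$ in
$B/(N\cap\Delta)$ is connected.

Each $\HH_q$ consists of finitely many $(N\cap\Delta)$-orbits.  Because
$N$ contains the stabilizer $\Delta_H$ of $H\in\HH$ in $\Delta$, the
image of $H$ meets $\tilde S$ in a compact curve $C_H$, which is
irreducible by Bertini's theorem.  So $\HH_q$ cuts out a compact divisor
$D_q$ on $\tilde S$.  The volume of a sub-ball quotient equals its degree
with respect to $\LL$ \cite{mumford}.  Therefore the degree of $\LL$ on
$C_H$ is $n_H=r^{m-2}\int_{H/\Delta_H}\Omega^{m-1}$, and
$$
D_q\cdot C_H=
\begin{cases}
n_H(\deg_H\HH_q-1)&\text{if $H\in\HH_q$,}\\
n_H\deg_H\HH_q&\text{otherwise.}
\end{cases}
$$
The $-1$ comes from the normal bundle of $H$.  By hypothesis, $D_1$ has
positive intersection with each of its components.  So $D_1^2>0$, and by
Nori's theorem $\tilde S$ is a projective surface.

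Suppose there is a color $q\neq1$.  The right side of the displayed
formula is unchanged when an element of $\G$ is applied to both $H$ and
$q$, so $D_q^2=D_1^2$.  The Hodge index theorem now gives
$D_q\cdot D_1\geq D_1^2$.  But the hypothesis implies that
$D_q\cdot C_H<D_1\cdot C_H$ for every component $C_H$ of $D_1$.  This is
a contradiction.
\end{proof}

\section{The lattices $M_{3,2}$ and $M_{4,d}$}
\label{sec-small}

In this section we show that $j(M_{4,d})$ is finite for $d\geq3$, by
induction on $d$.  The induction starts with the following lemma, proven
by the height reduction of \cite{duke}.

\begin{lemma}
\label{lem-base}
$j(M_{3,2})=0$.
\end{lemma}

\begin{proof}
By \eqref{eq-small-d} the lattice is $M=\Lambda\oplus U$ with
$\Lambda=(1)\oplus(2)$.  The isometries of $\Lambda$ acting trivially on
$\Lambda'/\Lambda$ are products of reflections in its two basis vectors.
So by lemma~\ref{lem-cusp}, $R(M)$ contains the stabilizer of
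$\spanof{\rho}$ in $\G(M)$.  The only null vectors orthogonal to $\rho$
are its multiples.  It therefore suffices to show that if $x\in M$ is
null and $h=\ip{x}{\rho}\neq0$, then some reflection decreases $|h|$.

Write $x=h(\sigma+z+\tau\rho)$ with $z\in\Lambda\otimes\C$.  Consider a
short root $r=\sigma+\lambda+\nu\rho$, where $\lambda\in\Lambda$ and
$\tr\nu=1-|\lambda|^2$, and set
$$
s=\ip{x}{r}/h=\ip{z}{\lambda}+\tau+\bar\nu .
$$
Then $2\re s=1-|z-\lambda|^2$.  The reflection in $r$ with
$\zeta=-\wbar$ multiplies $|h|^2$ by
$$
|1+\w s|^2=\tfrac14|z-\lambda|^4+\bigl(\im s-\tfrac{\sqrt3}2\bigr)^2 .
$$
Take $\lambda$ as close as possible to $z$.  The covering radius of $\E$
is $1/\sqrt3$, so $|z-\lambda|^2\leq\frac13+\frac23$.  By adding an
integer multiple of $\theta$ to $\nu$ we arrange that
$0\leq\im s<\sqrt3$.  Then $|h|$ decreases unless $|z-\lambda|=1$ and
$s=0$.  In this case the first coordinate of $z$ is a deep hole of $\E$.
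So there is a second choice for $\lambda$, differing from the first by a
unit in that coordinate.  If $s=0$ for both choices, then subtracting
shows that the first coordinate of $z$ lies in $\E$, which is false.
\end{proof}

\begin{lemma}
\label{lem-induction}
If $d\geq3$ then $j(M_{4,d})\leq d-3$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-base}, \eqref{eq-shift} and induction, we may assume
that $j(M_{3,a})\leq d-3$ whenever $2\leq a<d$.  Realize $M=M_{4,d}$ as
$w^\perp$, where $w\in L=I_{5,1}$ is primitive of norm $d$.  Let
$\G=\G(M)$, which is the stabilizer of $w$, and let
$N=\G\cap R(M\oplus I_{d-3})$.  We must show that $N=\G$.

Step 1: {\it the hyperplanes.}  Call a short root $e\in L$ admissible if
$\ip{w}{e}\neq0$ and $w_e=w-\ip{w}{e}e$ is primitive, of norm $a\geq2$.
Then $a<d$.  There are admissible roots: take $\rho$ adapted to $w$ and
add to it a short root orthogonal to $w$ and $\rho$.  They form finitely
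many $\G$-orbits, by lemma~\ref{lem-embeddings}(ii).  Each defines a
hyperplane $H_e$ in the ball of $M$, and we let $\HH$ be the set of
these.

By lemma~\ref{lem-adapted}, applied to $w_e\in e^\perp\cong I_{4,1}$, the
hyperplane $H_e$ is the ball of $\spanof{w,e}^\perp\cong M_{3,a}$.  It
determines the primitive sublattice $\spanof{w,e}\cong(1)\oplus(a)$, so
it determines $e$ up to a unit.  Since $\ip{w}{e}\neq0$, its stabilizer
in $\G$ fixes $e$.  So this stabilizer is $\G(\spanof{w,e}^\perp)$, which
lies in $N$ by our assumption.

Step 2: {\it the colors.}  The null vectors adapted to $w$ form a single
$\G$-orbit.  The stabilizer of one is a copy of $\aut I_4$, which is
generated by reflections in roots of $M$ and hence lies in $N$.  So we
may color these null vectors equivariantly by the elements of $\G/N$.

If $e$ is admissible then one of them is orthogonal to $e$, by
lemma~\ref{lem-adapted} applied to $w_e$.  Suppose $\rho_1$ and $\rho_2$
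are two such.  Then $e-\ip{e}{w}\rho_i$ is a short root of
$\spanof{w,\rho_i}^\perp\cong I_4$.  Since $\aut I_4$ is transitive on
short roots, some element of $\G$ sends $\rho_1$ to $\rho_2$ and fixes
$e$.  It lies in $N$, so $\rho_1$ and $\rho_2$ have the same color.  We
give this color to $H_e$.

Step 3: {\it hyperplanes that meet have the same color.}  Suppose $H_e$
and $H_{e'}$ are distinct and meet.  Then $\spanof{w,e,e'}$ is
positive-definite of rank~3, so $e\perp e'$ and
$$
w=\alpha e+\alpha'e'+\xi u ,
$$
where $\alpha,\alpha',\xi\in\E$ are nonzero and $u$ is a primitive vector
of positive norm in $\spanof{e,e'}^\perp\cong I_{3,1}$.  Let $\rho$ be
adapted to $u$ in this lattice.  If $\xi$ is a unit, then a unit multiple
of $\rho$ is adapted to $w$, and we are done.

In general, let $f$ be the sum of $\rho$ and a short root orthogonal to
$e$, $e'$, $u$ and $\rho$.  Then $f$ is a short root with $\ip{u}{f}=1$,
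and
$$
w=\alpha e+\alpha'e'+\xi f+\xi(u-f)
$$
is an orthogonal decomposition.  The vector $u-f$ has norm${}\geq0$, and
is primitive because $\ip{u-f}{\rho}=1$.  Also, $\alpha$ and $\alpha'$
are coprime to $\xi$, because $w_{e'}$ and $w_e$ are primitive.  It
follows that $f$ is admissible, and that the projections of $w$ to
$\spanof{e,f}^\perp$ and $\spanof{e',f}^\perp$ are primitive of positive
norm.  By the case already treated, $H_e$ and $H_{e'}$ both have the
color of $H_f$.

Step 4: {\it $\deg_{H_e}\HH>1$.}  Let $P=\spanof{w,e}^\perp\cong M_{3,a}$
and suppose $\beta\in\E$ satisfies $0<|\beta|^2<a$.  Projection
identifies the short roots $e'\perp e$ having $\ip{w}{e'}=\beta$ with the
vectors of norm $1-|\beta|^2/a$ in one coset of $P$ in $P'$.  If the
projection of $e'$ is primitive in $P'$, then $w_e-\beta e'$ is primitive,
so $e'$ is admissible.  Each hyperplane comes from six roots.  So
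lemma~\ref{lem-degree} gives
$$
\deg_{H_e}\HH\geq0.515\,\frac{\kappa^4}{36}\,S(a)>2.47\,S(a),
\qquad
S(a)=\frac1a\sum_{0<|\beta|^2<a}\Bigl(1-\frac{|\beta|^2}a\Bigr)^3 .
$$

If $3\leq a\leq5$, then the six units alone give $S(a)>0.59$.  For larger
$a$ we use the fact that if $x\geq1$, then at least $2x$ nonzero elements
of $\E$ have norm${}\leq x$.  For $x\leq9$ this holds because there are
six elements of each of the norms 1, 3 and 4.  For $x\geq9$ it holds
because their number is at least $\kappa(\sqrt x-1/\sqrt3)^2-1$, by
comparing areas of Voronoi cells.  Partial summation gives
$S(a)\geq\frac12(1-\frac1a)^3(1+\frac3a)$, which increases with $a$ and
exceeds $0.43$ when $a=6$.  This proves the claim for $a\geq3$.

For $a=2$ we have $S(a)=3/8$, and we need a better bound on
$\delta_2^*$.  Up to a unit, the coset is given by $x_0\in\frac12+\E$.
All its vectors are primitive at 2.  Their norms are equidistributed in
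$\frac12+\Z_2$, because
$2|\frac12+\lambda|^2=\frac12+\tr\lambda+2|\lambda|^2$.  So
$\delta_2^*=1$, whereas \eqref{eq-product} used the bound $27/32$.  Since
$2.47\cdot\frac38\cdot\frac{32}{27}>1$, the claim holds in this case too.

By these four steps, lemma~\ref{lem-lefschetz} applies, and $N=\G$.
\end{proof}

\begin{remark}
The case $a=2$ provides a check on the constants in \eqref{eq-siegel}.
The exact degree from $|\beta|=1$ is $8/5$, and the omitted term
$\beta=0$ has degree $12/5$.  Their sum is the weight 4 of the
automorphic form of Allcock and Freitag \cite{af}, whose divisor consists
of the mirrors of the short roots of $I_{4,1}$.
\end{remark}

\section{Generation of $\aut I_{n,1}$ by the reflections of $I_{n+j,1}$}
\label{sec-generation}

It remains to pass to higher dimensions, and to reduce the determinant
much faster than lemma~\ref{lem-induction} does.  We achieve both by
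using a larger family of hyperplanes.  To show that many of them meet we
need the following lemma, an instance of Vinogradov's estimate for
bilinear sums.

\begin{lemma}
\label{lem-pairs}
There are constants $0<c_1\leq1$ and $c_2$ with the following property.
Suppose $0<\eta\leq1$, and $V\subseteq\E/d\E$ has at least
$c_2d\eta^{-3}$ elements.  Then there are at least $c_1\eta^2|V|^2$ pairs
$(\alpha,\alpha')\in V^2$ for which $\alpha\bar\alpha'/d$ lies within
$\eta$ of $\E$.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $F_0:\C\to[0,1]$ supported in the disk
$|z|<1/2$.  Let $F$ be the function on $\C/\E$ got by summing the
translates of $F_0(z/\eta)$.  The characters of $\C/\E$ are
$\psi_h(z)=\exp\bigl(2\pi i\tr(hz/\theta)\bigr)$ for $h\in\E$.  The
Fourier coefficients of $F$ are $\hat F(h)=\eta^2\Phi(\eta h)$, where
$\Phi$ is a fixed Schwartz function with $\Phi(0)>0$.  So
$\sum_h|h\hat F(h)|=O(1/\eta)$.

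For $h\neq0$, consider the matrix with entries
$\psi_h(\alpha\bar\alpha'/d)$, indexed by $\E/d\E$.  The inner product of
two of its rows is $d^2$ if $h$ kills the difference of their indices,
and is $0$ otherwise.  Since $h$ kills at most $|h|^2$ elements of
$\E/d\E$, the matrix has operator norm at most $d|h|$.  Therefore the
number of pairs in question is at least
$$
\sum_{\alpha,\alpha'\in V}F(\alpha\bar\alpha'/d)
\geq\Phi(0)\eta^2|V|^2-O\bigl(d|V|/\eta\bigr).
$$
If $c_2$ is large then the second term is at most half the first.
\end{proof}

\begin{lemma}
\label{lem-descent}
There is an absolute constant $C$ such that for all $m\geq5$ and
$d\geq1$,
$$
j(M_{m,d})\leq\max\bigl\{\,j(M_{m-1,a}):3\leq a\leq
Cm\,d^{(m+4)/(m+5)}\,\bigr\}.
$$
\end{lemma}

\begin{proof}
Several times we will require $C$ to be large, always independently of
$m$ and $d$.  Set
$$
D=d^{1/(m+5)},\qquad T=Cm/D,\qquad A=Td,
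$$
so that $A$ is the bound on $a$ in the statement.  Let $j$ be the maximum
appearing there, which we may suppose is finite.  Let $M=M_{m,d}$,
$\G=\G(M)$ and $N=\G\cap R(M\oplus I_j)$.  Again we must show that
$N=\G$.

Realize $M$ as $w^\perp$, where $w\in L=I_{m+1,1}$ is primitive of norm
$d$.  Each $v\in M'$ is the projection of some $u\in L$, and we call
$\ip{u}{w}\in\E/d\E$ the class of $v$.  This identifies $M'/M$ with
$\E/d\E$.  If $v_1,\dots,v_k$ have classes $\alpha_1,\dots,\alpha_k$ then
\begin{equation}
\label{eq-congruence}
\ip{v_i}{v_l}\equiv-\alpha_i\bar\alpha_l/d\pmod{\E}.
\end{equation}
Conversely, suppose we are given elements $\alpha_i$ of $\E$ and a
Hermitian matrix satisfying \eqref{eq-congruence}.  They define a lattice
$K$ with basis $w,u_1,\dots,u_k$, in which $\ip{u_i}{w}=\alpha_i$ and the
projections of the $u_i$ to $w^\perp$ have the given inner products.  The
primitive embeddings $K\to L$ that fix $w$ correspond to the primitive
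tuples $v_1,\dots,v_k$ with these classes and inner products.  Here a
tuple is called primitive if it is a basis for a direct summand of $M'$.

Step 1: {\it types of vectors.}  Consider the pairs $(a,\alpha)$ in which
$a$ is a prime with
$$
a\equiv2\pmod 3,\qquad A/2\leq a\leq A,\qquad a\nmid d,
$$
and $\alpha\in\E/d\E$ satisfies $|\alpha|^2\equiv-a$ modulo $d$.  The six
units of $\E$ act by multiplying $\alpha$.  Choose one pair from each
orbit, call the chosen pairs types, and let $V$ be the set of them.  We
say that $v\in M'$ has type $(a,\alpha)$ if it has norm $a/d$ and class
$\alpha$.  Its norm then lies between $T/2$ and $T$.

For such a $v$, the lattice $\spanof{w,u}$ has determinant $a$, which is
prime in $\E$.  So it is primitive, and its complement has discriminant
group $\E/a\E=\F_{a^2}$.  This group carries only one nondegenerate
Hermitian form up to isomorphism.  Hence the complement can be glued to
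$(a)$ to make a unimodular lattice, and lemma~\ref{lem-adapted} shows
that it is a copy of $M_{m-1,a}$.  Therefore the stabilizer of $v$ in
$\G$ lies in $N$.

Now consider a lattice $K$ as above, where the norm and class prescribed
for $v_1$ are those of a type.  Because $\spanof{w}$ and $\spanof{w,u_1}$
have coprime determinants $d$ and $a$, and $3\nmid a$, we have
$\ell_p(K)\leq k$ for all $p$ and $\ell_3(K)\leq k-1$.  The number $c$ of
lemma~\ref{lem-embeddings} is $m+1-k\geq6-k$.  That lemma therefore gives
the following.

\smallskip
\noindent$(*)$ {\it If $k\leq2$ and the prescribed matrix is
positive-definite, then the primitive tuples realizing it form exactly
one $\G$-orbit.  If $k=3$ and some principal $2\times2$ submatrix is
positive-definite, then there is a primitive triple realizing it.}
\smallskip

Step 2: {\it counting types.}  If $C$ is large then $(A/2)^2>d$, so at
most one prime${}\geq A/2$ divides $d$.  By the prime number theorem for
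progressions there are then at least $A/(5\log A)$ choices for $a$.  For
each of them, $-a$ is the norm of a unit of $\E/d\E$; this uses
$-a\equiv1$ modulo~3.  This ring has at least $\varphi(d)^2$ units, so
there are at least $\varphi(d)$ choices for $\alpha$.  We have
$\log A\leq CmD$ and $\varphi(d)\geq d/(1+\log_2d)\geq d/(4mD)$.  So
\begin{equation}
\label{eq-types}
|V|\geq\frac{d^2}{120\,mD^3}.
\end{equation}

Call types $(a,\alpha)$ and $(a',\alpha')$ neighbors if
$\alpha\bar\alpha'/d$ lies within $T/3$ of $\E$.  A type may be its own
neighbor.  We claim that there are a type $\tau_0$ and a nonempty set $W$
of its neighbors, such that every member of $W$ has at least
\begin{equation}
\label{eq-neighbors}
\tfrac12c_1^2D^{-4}|V|
\end{equation}
neighbors in $W$.

If $T\geq2$ then any two types are neighbors, since $2/3>1/\sqrt3$, and
we take $W=V$.  Suppose $T<2$.  Then $A/2<d$, so $\alpha$ determines $a$
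and we may regard $V$ as a subset of $\E/d\E$.  Also $D>Cm/2$, so $D$ is
large and exceeds $m$.  Since $d\geq D^{10}$, \eqref{eq-types} gives
$|V|\geq dD^6/120$.  Apply lemma~\ref{lem-pairs} with
$\eta=1/D\leq T/3$.  It shows that some type $\tau_0$ has a set $V_1$ of
at least $c_1D^{-2}|V|$ neighbors.  This number is at least
$c_1dD^4/120\geq c_2dD^3$, so the lemma applies to $V_1$ too.  On
average, then, a member of $V_1$ has at least $c_1^2D^{-4}|V|$ neighbors
in $V_1$.  Repeatedly discard any member with fewer than half this many
remaining neighbors.  Each discard destroys fewer than $c_1^2D^{-4}|V|$
ordered pairs of neighbors, so the process stops at a nonempty set $W$.

Step 3: {\it the hyperplanes and their colors.}  Let $\HH$ consist of the
$v^\perp$ for which $v$ has a type in $W$.  By $(*)$ it is a nonempty
union of finitely many orbits.  Two such vectors define the same
hyperplane just when they differ by a unit that is congruent to 1 modulo
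$d$.  If $d\geq3$ then the only such unit is~1.  If $d\leq2$ then these
units, acting as scalars on $M$, lie in $R(M)$ by \eqref{eq-small-d} and
lemma~\ref{lem-cusp}.  So the stabilizers of the hyperplanes lie in $N$,
and an equivariant coloring of the vectors gives one of the hyperplanes.
Each hyperplane comes from the same number of vectors, at most~6.

The vectors of type $\tau_0=(a_0,\alpha_0)$ form one orbit, with
stabilizers in $N$, so we may color them equivariantly.  For each
$\tau=(a,\alpha)\in W$ choose $b_\tau\equiv-\alpha\bar\alpha_0/d$ modulo
$\E$ with $|b_\tau|\leq T/3$.  If $v$ has type $\tau$, then a partner of
$v$ means a vector $v_0$ of type $\tau_0$ such that $(v,v_0)$ is
primitive and $\ip{v}{v_0}=b_\tau$.  The inner product matrix is
positive-definite.  So by $(*)$, $v$ has partners, and its stabilizer
permutes them transitively.  They therefore all have the same color, and
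we give this color to $v^\perp$.

Suppose that $v$ and $v'$ have types $\tau,\tau'\in W$, that their
hyperplanes meet, and that $(v,v')$ is primitive.  Enlarge their inner
product matrix by prescribing a third vector of type $\tau_0$, with which
they have inner products $b_\tau$ and $b_{\tau'}$.  By the second part of
$(*)$, some primitive triple realizes the enlarged matrix.  By the first
part we may suppose that it begins with $v,v'$.  So $v$ and $v'$ have a
common partner, and their hyperplanes have the same color.

Step 4: {\it the degrees.}  Fix $v$ with a type $(a,\alpha)\in W$.  Then
$H=v^\perp$ is the ball of a lattice $P\cong M_{m-1,a}$, and projection
identifies $M'/\spanof{v}$ with $P'$.  Consider the vectors $v'$ that
have a given type in $W$ and a given inner product $b$ with $v$,
satisfying \eqref{eq-congruence}.  They correspond to the vectors of norm
$$
s=|v'|^2-|b|^2/|v|^2
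$$
in one coset of $P$ in $P'$, and all norms in this coset are congruent to
$s$ modulo $\Z$.  Their hyperplanes cross $H$ just when $s>0$.  The pair
$(v,v')$ is primitive just when the image of $v'$ is primitive in $P'$.

Let $\delta$ be the part of $\deg_H\HH$ that comes from primitive pairs.
By lemma~\ref{lem-degree}, the rest is at most $\delta/10$.  By step~3,
the hypothesis of lemma~\ref{lem-lefschetz} will therefore hold if
$\delta\geq2$.  For each neighbor of $(a,\alpha)$ in $W$ we may take
$|b|\leq T/3$, and then $s\geq T/2-2T/9>T/4$.  By
lemma~\ref{lem-degree}, this neighbor contributes at least
$$
\frac1{12}\cdot\frac{\kappa^m(T/4)^{m-1}}{(m-1)!\,Td}
\geq\frac1{12d}\Bigl(\frac T{2m}\Bigr)^{m-2}
=\frac{(C/2)^{m-2}}{12\,dD^{m-2}}
$$
to $\delta$.  Here we used $\kappa>2$ and $(m-1)!\leq m^{m-2}$.
Multiplying by \eqref{eq-neighbors}, and using \eqref{eq-types} and
$d=D^{m+5}$, we find that
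$$
\delta\geq\frac{c_1^2\,(C/2)^{m-2}}{2880\,m}.
$$
If $C$ is large then this exceeds 2 for all $m\geq5$.  So $N=\G$ by
lemma~\ref{lem-lefschetz}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Let $J(x)$ be the maximum of $j(M_{5,d})$ over all $d\leq x$.  It is
finite by lemmas~\ref{lem-induction} and~\ref{lem-descent}.  By
lemma~\ref{lem-descent} with $m=5$, followed by \eqref{eq-shift},
$$
J(x)\leq1+J(5Cx^{9/10})\leq1+J(x^{19/20})
$$
whenever $x\geq(5C)^{20}$.  Iterating shows that $J(x)=O(\log\log x)$ for
$x\geq3$.

Now suppose $n\geq5$.  The bound on $a$ in lemma~\ref{lem-descent} may be
written
$$
\frac{\log a}{(m-1)+5}\leq\frac{\log d}{m+5}+\frac{\log Cm}{m+4}.
$$
So applying that lemma for $m=n,n-1,\dots,6$ gives
$j(M_{n,d})\leq J(x)$, where
$$
\frac{\log x}{10}=\frac{\log d}{n+5}+\sum_{m=6}^n\frac{\log Cm}{m+4}
=O\bigl(\log^2(nd^{1/n})\bigr).
$$
Therefore $j(M_{n,d})=O\bigl(\log\log(nd^{1/n})\bigr)$.  The cases $n=3$
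and $4$ follow from the case $n=5$ by \eqref{eq-shift}.  This proves the
second assertion of the theorem, and the first is the case $d=1$.
\end{proof}

\begin{remark}
Here is why extra coordinates are useless over $\Z$.  Let $W_n$ be the
reflection group of $\Z^{n,1}$, and suppose $g\in W_{n+1}$ fixes the last
basis vector $e$.  If the mirror of a root of $\Z^{n+1,1}$ crosses
$e^\perp$, then the root projects to a root of $\Z^{n,1}$.  So each
chamber of $W_n$ is a facet of two chambers of $W_{n+1}$.  After
multiplying $g$ by an element of $W_n$ we may suppose that it preserves a
chamber of $W_n$.  Since it fixes $e$, it then preserves a chamber of
$W_{n+1}$, so it is trivial.  That is,
$W_{n+1}\cap\aut\Z^{n,1}=W_n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm-main} shows that the complex version of this equality is
very strong.  Namely, for any $n_0\geq3$, the equality
$R(I_{n+1,1})\cap\aut I_{n,1}=R(I_{n,1})$ holds for all $n\geq n_0$ if
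and only if $\aut I_{n,1}$ is generated by reflections for all
$n\geq n_0$.  We do not know whether these conditions hold for any
$n_0$, nor whether $j(I_{n,1})$ is bounded.
\end{remark}

\end{document}
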